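\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\bP}{{\bar{\mathbb P}}}
\newcommand{\bE}{{\bar{\mathbb E}}}
\newcommand{\bu}{{\bar u}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\ind}{{\bf 1}}

\title[Four individuals determine a branching population]{Four individuals determine the history of a continuous state branching population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the genealogical tree of a sample from a continuous state branching population whose reproduction law varies in time. The only assumption is that, during some recent period of unknown length, the branching mechanism is constant and satisfies the Grey condition. We prove that the law of the genealogy of four individuals determines the reproduction law at all times and the law of the initial size, up to a time-dependent unit of mass. It therefore determines the law of the genealogy of every larger sample. Three individuals suffice when the recent mechanism is regularly varying with index larger than one. For stationary populations with a general sub-critical mechanism, we give the density of the genealogy of a sample, deduce that the mechanism is identifiable, and show that two individuals never suffice.
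\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}

To infer a population model from genealogical trees, one has to solve two problems. The direct problem is to compute the law of the tree from the model. The inverse problem is to decide whether this law determines the model, and how many individuals have to be sampled for this purpose.

We consider both for continuous state branching (CB) processes. A branching mechanism is a function
\begin{equation}\label{eq:psi}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\left(\re^{-\lambda x}-1+\lambda x\right)\pi(\rd x),
\end{equation}
with $\alpha\in\R$, $\beta\ge0$ and $\int(x\wedge x^2)\,\pi(\rd x)<\infty$. It satisfies the \emph{Grey condition} if it is positive for large $\lambda$ and $\int^\infty \rd\lambda/\psi(\lambda)<\infty$. If in addition
\begin{equation}\label{eq:stat}
\alpha>0\qquad\text{and}\qquad\int_{0+}\left(\frac1{\alpha\lambda}-\frac1{\psi(\lambda)}\right)\rd\lambda<\infty,
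\end{equation}
then the process conditioned on non-extinction has a stationary version \cite{CD}. For a quadratic mechanism, the genealogy of a sample from this stationary population is described in \cite{AD}, and its site frequency spectrum in \cite{ADHo}. Abraham, Delmas and He \cite{ADH} studied the ancestral process of the whole extant population. They computed its transition rates for a general mechanism, and identified it with a time-changed Galton--Watson process with immigration in the stable case. Their paper is our starting point.

Much is known about the direct problem for samples. We refer to \cite{L} for two individuals, to \cite{HJR,J} for Galton--Watson trees, to \cite{FMM,JL} for CB processes, and to \cite{HJP} for a stationary model which appears near explosion times. In particular, Johnston and Lambert \cite{JL} obtain the finite-dimensional distributions of the genealogy by writing a uniform sample as a mixture of Poisson samples.

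For the inverse problem, the classical models suggest that a sample of bounded size cannot determine an infinite-dimensional reproduction law. The restriction of a $\Lambda$-coalescent \cite{P} to $n$ individuals depends only on the moments of $\Lambda$ of order at most $n-2$, so no finite sample identifies $\Lambda$. Time-dependent birth and death rates are not determined by the tree of the extant individuals \cite{LP}. Identifiability is restored by additional observations \cite{DS}, or for piecewise constant rates when the number of tips is large compared with the number of pieces \cite{LT}. Sample sizes which grow with the complexity of the model also appear in the results of \cite{BS,SKS} on the frequency spectrum. We know of no earlier result which identifies a general branching mechanism, even a constant one, from the genealogy of a bounded sample.

\subsection{Main results}

By a Bernstein function we mean the Laplace exponent of a non-zero subordinator without killing. The present time is $0$, and $t\in[0,T]$ is an age, measured backward from the present.

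\begin{defi}
A \emph{history} on $[0,T]$ consists of a random variable $X$ with values in $(0,\infty)$ and of Bernstein functions $(u_{t,t'},\,0\le t\le t'\le T)$ such that $u_{t,t}(\lambda)=\lambda$ and $u_{t,t''}=u_{t',t''}\circ u_{t,t'}$ for $t\le t'\le t''$.
\end{defi}

The population size is the Markov process $(Z_s,\,-T\le s\le0)$ given by
\[
Z_{-T}=X,\qquad \rE\left[\re^{-\lambda Z_{-t}}\bigm|Z_{-t'}\right]=\re^{-u_{t,t'}(\lambda)Z_{-t'}}.
\]
This is a CB process in varying environment. No regularity in time is required, so that bottlenecks, periods of growth and discrete generations are all allowed.

We fix $\theta\in\{0,1\}$ and work under the probability measure proportional to $Z_0^\theta\ind_{\{Z_0>0\}}\cdot\rP$. For $\theta=0$ the population is conditioned to be alive. For $\theta=1$ we assume $\rE[Z_0]<\infty$, and the population is size-biased; this case contains the stationary model. We sample $n$ individuals uniformly at time $0$ and denote by $\cg_n$ their genealogy, with its dates, see Section \ref{sec:genealogy}. The population size is not observed.

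The genealogy cannot depend on the unit in which the population is measured. We therefore call two histories $(X,u)$ and $(\hat X,\hat u)$ \emph{equivalent} if there is a function $K:[0,T]\to(0,\infty)$ such that
\begin{equation}\label{eq:equiv}
\hat u_{t,t'}\bigl(K(t)\lambda\bigr)=K(t')\,u_{t,t'}(\lambda)\qquad\text{and}\qquad K(T)\hat X\overset{d}{=}X .
\end{equation}
In that case $(K(t)\hat Z_{-t})$ is distributed as $(Z_{-t})$. Our only assumption on a history is the following one.
\begin{itemize}
\item[(H)] For some $\varepsilon\in(0,T)$, the functions $(u_{t,t'},\,t\le t'\le\varepsilon)$ are those of a homogeneous CB process whose mechanism $\psi$ satisfies the Grey condition.
\end{itemize}
We call $\psi$ the recent mechanism. It may be sub-critical, critical or super-critical. We say that it is \emph{regular} if it is regularly varying at infinity with index $b\in(1,2]$. This holds for stable mechanisms and whenever $\beta>0$. The next theorem is our main result.

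\begin{theo}\label{thm:main}
Consider two histories on $[0,T]$ which satisfy {\rm(H)}, with possibly different values of $\varepsilon$ and with recent mechanisms $\psi$ and $\hat\psi$. The following statements are equivalent.
\begin{itemize}
\item[(i)] The two histories are equivalent.
\item[(ii)] For every $n$, the genealogy $\cg_n$ has the same law in both.
\item[(iii)] The genealogy $\cg_4$ has the same law in both.
\end{itemize}
They imply that $\hat\psi(K\lambda)=K\psi(\lambda)$ for some constant $K>0$. If $\psi$ and $\hat\psi$ are regular, they are also equivalent to:
\begin{itemize}
\item[(iv)] The genealogy $\cg_3$ has the same law in both.
\end{itemize}
\end{theo}

Thus a time-dependent mechanism $\psi_t(\lambda)$, which is a function of two variables, is determined by the law of a tree with four leaves. In the regular case it is determined by the joint law of two coalescence times. For piecewise constant mechanisms, the sample size does not depend on the number of pieces.

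We now turn to the stationary population. Let $c(t)$ be defined for $t>0$ by $\int_{c(t)}^\infty\rd\lambda/\psi(\lambda)=t$, and set, for $k\ge2$,
\begin{equation}\label{eq:rqa}
r=\frac{c}{\psi(c)},\qquad q=\psi'(c),\qquad a_k=\bigl|\psi^{(k)}(c)\bigr|\,\psi(c)^{k-1}.
\end{equation}
A \emph{dated tree} is a rooted tree with labelled leaves in which each internal vertex $v$ has $k_v\ge2$ children and an age $t_v>0$, the ages increasing towards the root. Densities are taken with respect to the counting measure on labelled shapes and the Lebesgue measure on ages.

\begin{theo}\label{thm:stat}
Assume that $\psi$ satisfies the Grey condition and \eqref{eq:stat}, and consider the stationary population. Set $F(s)=\exp\left(-\int_s^\infty(q(x)-\alpha)\,\rd x\right)$.
\begin{itemize}
\item[(i)] For $n\ge2$, the genealogy $\cg_n$ is a dated tree with density
\[
\frac1{(n-2)!}\int_0^\infty F(s)\,r(s)^{n-2}\prod_v a_{k_v}(s+t_v)\,\rd s .
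\]
\item[(ii)] The law of $\cg_4$ determines $\psi$ up to the change of unit $\psi\mapsto K\psi(\cdot/K)$. Among regular mechanisms, so does the law of $\cg_3$.
\end{itemize}
\end{theo}

Part (i) follows quickly from the method of \cite{JL}; the new point is (ii). Our last result shows that three is the optimal sample size in the regular case.

\begin{theo}\label{thm:two}
Let $\psi$ be as in Theorem \ref{thm:stat}. There are mechanisms $(\psi_\delta,\,\delta\ge0)$, which satisfy the same assumptions and are regular if $\psi$ is, with $\psi_0=\psi$ and $\psi_\delta'(0)=\alpha+\delta$, such that in the stationary populations:
\begin{itemize}
\item[(i)] the law of $\cg_2$, and the law of the age of the most recent common ancestor of the whole population, do not depend on $\delta$;
\item[(ii)] the probability that three sampled lineages merge all at once is strictly increasing in $\delta$ and tends to $1$ as $\delta\to\infty$.
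\end{itemize}
\end{theo}

Let us describe the proof of Theorem \ref{thm:main}. The density of the tree is an integral over a hidden variable $s$, which shifts all the recent ages. This resembles the setting of Kotlarski's lemma \cite{K}, but the shifted variables are truncated and the Fourier argument is not available. We use instead that, by the Grey condition, $a_2$ is analytic on $(0,\infty)$ and singular at $0$. Differentiating many times in the ages of two recent mergers produces the square of a high derivative of $a_2$. This is a non-negative weight which concentrates at $s=0$. The third merger, which may be arbitrarily old, then reveals the earlier history.

These are identifiability results: the inversion is unstable, and we do not construct an estimator. We also leave open whether three individuals suffice without regular variation.

\subsection{Organisation of the paper}

Section \ref{sec:notations} fixes the notations and relates the stationary model to histories. We compute the law of the genealogy in Section \ref{sec:law}. Section \ref{sec:ident} contains the proof of Theorem \ref{thm:main}. Theorems \ref{thm:stat} and \ref{thm:two} are proved in Section \ref{sec:stationary}, where we also give a consequence for sequence data.

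\section{Notations}\label{sec:notations}

We write $[n]=\{1,\dots,n\}$. A Bernstein function $v$ is holomorphic on $\{\Re z>0\}$. Since $|1-\re^{-z}|\le2\wedge|z|\le4(1-\re^{-|z|})$ there, it satisfies
\begin{equation}\label{eq:bernstein}
|v(z)|\le4\,v(|z|).
\end{equation}

\subsection{Continuous state branching processes}

Let $\psi$ satisfy the Grey condition. The functions $\psi(\lambda)/\lambda-\alpha$ and $\phi(\lambda)=\psi'(\lambda)-\alpha$ are Bernstein functions. The homogeneous CB process corresponds to $u_{t,t'}=u(\cdot,t'-t)$, where $\partial_tu=-\psi(u)$ and $u(\lambda,0)=\lambda$. The function $c$ decreases from $+\infty$ to the largest root of $\psi$, and for $s>0$ and $t\ge0$,
\begin{equation}\label{eq:flow}
c'=-\psi(c),\qquad u(c(s),t)=c(s+t),\qquad \partial_\lambda u(c(s),t)=\frac{\psi(c(s+t))}{\psi(c(s))}\cdot
\end{equation}
The functions in \eqref{eq:rqa} are real analytic on $(0,\infty)$, and $r$ is increasing. We write $a=a_2$, which is positive. Differentiation gives
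\begin{equation}\label{eq:a3}
(\log\psi(c))'=-q,\qquad q'=-a,\qquad a_3=a'+qa .
\end{equation}
The Grey condition forces $q(0+)=\psi'(\infty)=\infty$. Hence
\begin{equation}\label{eq:singular}
a\ \text{is unbounded near}\ 0 .
\end{equation}
Since $\psi(\lambda)=O(\lambda^2)$ at infinity, $sc(s)$ is bounded away from $0$ on $(0,1]$.

\begin{lem}\label{lem:regular}
Assume that $\psi$ is regular with index $b$. As $s\to0+$, we have $r(s)\sim(b-1)s$, $c(s)\le s^{-p}$ for some $p$, and, for every $k\ge0$,
\[
(-1)^ka^{(k)}(s)\sim\frac{b}{b-1}\,(k+1)!\,s^{-k-2}.
\]
\end{lem}

\begin{proof}
The first claim is Karamata's theorem applied to $s=\int_{c(s)}^\infty\rd\lambda/\psi(\lambda)$. The second follows, since $1/r\ge c^{(b-1)/2}$ near $0$. By \eqref{eq:bernstein}, the functions $z\mapsto\psi(\lambda z)/\psi(\lambda)$ are locally bounded on $\{\Re z>0\}$, uniformly for large $\lambda$. By Vitali's theorem they converge to $z^b$ with all their derivatives. Therefore $s^j\psi(c(s))^{j-1}\psi^{(j)}(c(s))$ has a limit which depends only on $b$ and $j\ge1$. By induction, $q^{(k)}$ is a universal polynomial in the functions $\psi(c)^{j-1}\psi^{(j)}(c)$, homogeneous of degree $k+1$ when the $j$-th function is given weight $j$. So $s^{k+1}q^{(k)}(s)$ has the same limit as for $\psi(\lambda)=\lambda^b$, where $q(s)=b/((b-1)s)$. It remains to use $a=-q'$.
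\end{proof}

\subsection{The genealogy of a sample}\label{sec:genealogy}

We use the construction of Bertoin and Le Gall \cite{BLG}. Given a history and a grid $0=t_0<\dots<t_N=T$, let $S_1,\dots,S_N$ be independent subordinators, independent of $X$, where $S_i$ has exponent $u_{t_{i-1},t_i}$. Set $Z_{-T}=X$ and $Z_{-t_{i-1}}=S_i(Z_{-t_i})$. The population at time $-t_i$ is the interval $(0,Z_{-t_i}]$. The ancestor at that time of $y\in(0,Z_{-t_{i-1}}]$ is $\inf\{x:S_i(x)\ge y\}$.

Sample $n$ independent uniform points of $(0,Z_0]$. Let $\cg_n(t)$ be the partition of $[n]$ according to their ancestors at time $-t$. By subordination, the resulting laws are consistent when the grid is refined. The law of $\cg_n$ means this family of finite-dimensional distributions. A dated tree or forest defines a partition process in the obvious way, and we identify the two.

For equivalent histories, the subordinators differ by linear changes of variables, which do not affect the partitions. This proves (i)$\Rightarrow$(ii) in Theorem \ref{thm:main}.

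\subsection{The stationary L\'evy tree}\label{sec:levy}

Assume \eqref{eq:stat}. Under $\bP$, the stationary population is coded by an infinite spine on which L\'evy trees and forests are grafted in a Poisson manner, see \cite{CD} and Section 3 of \cite{ADH}. Individuals are sampled from the normalised local time at level $0$. By Corollary 3.13 of \cite{CD}, with $\kappa=\lim_{t\to\infty}\re^{\alpha t}c(t)\in(0,\infty)$,
\begin{equation}\label{eq:ubar}
\bu(\lambda):=\bE\bigl[\re^{-\lambda Z_0}\bigr]=\frac{\kappa\alpha\,\re^{-\alpha c^{-1}(\lambda)}}{\psi(\lambda)}\cdot
\end{equation}
In particular $\bE[1/Z_0]=\int_0^\infty\bu(\lambda)\,\rd\lambda=\kappa$.

In a L\'evy forest, the sub-trees above a given level are attached according to a Poisson measure directed by the local time. So the partitions induced by a sample at finitely many levels are those of Section \ref{sec:genealogy}. Now fix $T$ and condition the stationary tree on $Z_{-T}=x$. Between times $-T$ and $0$, it consists of a L\'evy forest with initial mass $x$ and an independent spine of length $T$ with its grafts. The spinal decomposition (Theorem 4.5 of \cite{DLG}, see also \cite{CD}) states that this second part is a L\'evy tree, cut at height $T$, under the excursion measure biased by its local time at that height. By the Palm formula, the union is a L\'evy forest with initial mass $x$ whose law is weighted by $\re^{\alpha T}Z_0/x$.

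Thus, on $[0,T]$, the stationary genealogy is that of the homogeneous history with $\theta=1$ and $\rP(X\in\rd x)=(\kappa x)^{-1}\bP(Z_0\in\rd x)$.

\section{Distribution of the genealogy of a sample}\label{sec:law}

In this section we fix a history which satisfies (H). Let $L(\lambda)=\rE[\re^{-\lambda X}]$. It is convenient to add the age $\infty$ by setting $u_{t,\infty}=1-L\circ u_{t,T}$, which is again a Bernstein function. For $t\in[0,T]\cup\{\infty\}$ we set
\[
u_t=u_{0,t},\qquad y_t=-\frac{u_t''}{u_t'},\qquad W=\frac{u_\infty'}{\rE[Z_0^\theta;\,Z_0>0]}\cdot
\]
Notice that $u'_\infty(\lambda)=\rE[Z_0\re^{-\lambda Z_0}]$. So $W$ is integrable if $\theta=0$ and bounded if $\theta=1$. For $t\le\varepsilon$ and $k\ge2$, let
\[
A_k(\lambda,t)=\bigl|\psi^{(k)}(u_t(\lambda))\bigr|\,\bigl(\lambda u_t'(\lambda)\bigr)^{k-1}.
\]
For $t\in(\varepsilon,T]\cup\{\infty\}$, let $E_t$ be the event that the sample has exactly two ancestors at time $-\varepsilon$ and, if $t\le T$, only one at time $-t$.

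\subsection{An integral formula}

The next result adapts the Poissonization of \cite{JL} to our setting.

\begin{prop}\label{prop:density}
Let $n\ge2$.
\begin{itemize}
\item[(i)] On the set of dated trees whose ages are all smaller than $\varepsilon$, the law of $\cg_n$ has density
\begin{equation}\label{eq:density}
\frac1{\Gamma(n-\theta)}\int_0^\infty W(\lambda)\,\lambda^{-\theta}\prod_vA_{k_v}(\lambda,t_v)\,\rd\lambda .
\end{equation}
\item[(ii)] On $E_t$, the restriction of $\cg_n$ to $[0,\varepsilon]$ is a dated forest with two trees. Its density is \eqref{eq:density} with the additional factor $\lambda\,(y_t-y_\varepsilon)(\lambda)$ in the integral.
\end{itemize}
\end{prop}

\begin{proof}
Let $S$ be a subordinator with exponent $v$. The ancestor map sends the Lebesgue measure on $(0,S(x)]$ to the measure $\rd S$ on $(0,x]$. Hence, for a partition $\xi$ of $[k]$ and a function $G\ge0$ of the ancestors of its blocks, the Mecke formula gives
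\begin{multline*}
\rE\Bigl[\re^{-\lambda S(x)}\int_{(0,S(x)]^k}\ind_{\{\text{the ancestors induce }\xi\}}\,G\;\rd z_1\cdots\rd z_k\Bigr]\\
=\re^{-xv(\lambda)}\prod_{D\in\xi}\bigl|v^{(\#D)}(\lambda)\bigr|\int_{(0,x]^{\#\xi}}G .
\end{multline*}
Take a grid which contains $\varepsilon$, and coarser and coarser partitions $\xi_0,\dots,\xi_N$ of $[n]$, where $\xi_0$ consists of singletons. Let $p=\#\xi_N$. For $D\in\xi_i$, let $k_D$ be the number of blocks of $\xi_{i-1}$ contained in $D$. Applying the previous formula at each step, we get
\begin{align}
\rE\bigl[Z_0^n\re^{-\lambda Z_0};\,\cg_n(t_i)=\xi_i\ \forall i\bigr]
&=\bigl|L^{(p)}(u_T)\bigr|\prod_{i=1}^N\prod_{D\in\xi_i}\bigl|u_{t_{i-1},t_i}^{(k_D)}(u_{t_{i-1}})\bigr|\nonumber\\
&=\bigl|L^{(p)}(u_T)\bigr|\,(u_T')^p\prod_{i=1}^N\prod_{D\in\xi_i}J^{k_D}_{t_{i-1},t_i},\label{eq:fdd}
\end{align}
where the argument $\lambda$ is omitted and
\[
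J^k_{t,t'}=\frac{|u_{t,t'}^{(k)}(u_t)|}{u_{t,t'}'(u_t)}\,(u_t')^{k-1}.
\]
The second equality follows from the chain rule and $\#\xi_i=p+\sum_{j>i}\sum_{D\in\xi_j}(k_D-1)$.

We have $J^1=1$, and $J^k_{t,t}=0$ for $k\ge2$. For $t'\le\varepsilon$, we differentiate the equation $\partial_{t'}u_{t,t'}=-\psi(u_{t,t'})$ in space with Fa\`a di Bruno's formula. This gives
\[
\partial_{t'}J^k_{t,t'}=\sum_{\xi}\bigl|\psi^{(\#\xi)}(u_{t'})\bigr|\,(u_{t'}')^{\#\xi-1}\prod_{D\in\xi}J^{\#D}_{t,t'},
\]
where the sum is over the partitions of $[k]$ with at least two blocks. By induction, $J^k_{t,t'}$ is the integral of $\prod_v\lambda^{1-k_v}A_{k_v}(\lambda,t_v)$ over the dated trees on $[k]$ with ages in $(t,t')$. We insert this in \eqref{eq:fdd} for the steps within $[0,\varepsilon]$. As the grid is arbitrary, this identifies a density on dated forests.

For a single tree, the remaining factor in \eqref{eq:fdd} is $|L'(u_T)|u_T'=u_\infty'$. On $E_t$ it is $u_\infty'(y_t-y_\varepsilon)$, because $J^2_{\varepsilon,t}=y_t-y_\varepsilon$ for $t\le T$ and $L''(u_T)(u_T')^2=u_\infty'(y_\infty-y_T)$. Finally we integrate against $\lambda^{n-\theta-1}\rd\lambda/\Gamma(n-\theta)$, which turns $Z_0^n\re^{-\lambda Z_0}$ into $Z_0^\theta\ind_{\{Z_0>0\}}$. The result follows since $\sum_v(k_v-1)$ equals $n-1$ in case (i) and $n-2$ in case (ii).
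\end{proof}

\subsection{The singular part of the density}

For $s>0$ and $t\in(\varepsilon,T]\cup\{\infty\}$, we set
\begin{equation}\label{eq:omega}
m=W(c)\,\psi(c),\qquad \omega_n=\frac{m\,c^{-\theta}r^{n-1}}{\Gamma(n-\theta)},\qquad
B_t(s)=-\Bigl(\psi\,\frac{u_{\varepsilon,t}''}{u_{\varepsilon,t}'}\Bigr)\bigl(c(s+\varepsilon)\bigr).
\end{equation}
By \eqref{eq:flow}, $m(s)$ is a positive constant times $(\psi\,u_{\varepsilon,\infty}')(c(s+\varepsilon))$. So $m$ and $B_t$ extend analytically to $(-\varepsilon,\infty)$, the function $m$ is positive there, and
\begin{equation}\label{eq:m}
\frac{m'(s)}{m(s)}=B_\infty(s)-q(s+\varepsilon).
\end{equation}
Since $c^{-\theta}r^{n-1}$ is increasing, $\omega_n$ is positive and bounded on $(0,1]$, and there is a constant $C_0$ such that
\begin{equation}\label{eq:monotone}
\omega_n(s)\le C_0\,\omega_n(s')\qquad\text{for }0<s\le s'\le1 .
\end{equation}
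If $\psi$ is regular, then by Lemma \ref{lem:regular} both $\omega_n$ and $\omega_n/c$ are bounded below by a power of $s$ near $0$.

\begin{prop}\label{prop:singular}
Consider a labelled shape in which $k_v\le3$ for all $v$. The densities in cases {\rm(i)} and {\rm(ii)} of Proposition \ref{prop:density} are respectively equal to
\[
\int_0^1\omega_n(s)\prod_va_{k_v}(s+t_v)\,\rd s
\qquad\text{and}\qquad
\int_0^1\omega_n(s)B_t(s)\prod_va_{k_v}(s+t_v)\,\rd s,
\]
up to remainders which extend holomorphically to all $(t_v)$ in a complex neighbourhood of the closed cube $\prod_v[0,\varepsilon]$.
\end{prop}

\begin{proof}
For $\lambda>c(1)$ we substitute $\lambda=c(s)$ with $s\in(0,1)$. By \eqref{eq:flow},
\begin{equation}\label{eq:subst}
A_k(c(s),t)=r(s)^{k-1}a_k(s+t),\qquad c(s)\,(y_t-y_\varepsilon)(c(s))=r(s)B_t(s).
\end{equation}
This gives the two displayed integrals. The remainders are the integrals over $\lambda\le c(1)$.

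For such $\lambda$, the function $x(t)=\log u(\lambda,t)$ solves $x'=-\re^{-x}\psi(\re^x)$, and stays below $\log c(1)$ for real $t\ge0$. By \eqref{eq:bernstein}, the functions $\re^{-x}\psi(\re^x)$ and $\psi'(\re^x)$ are holomorphic and bounded on the half-strip $\{\Re x\le1+\log c(1),\ |\Im x|\le1\}$. Hence $x(t)$ extends holomorphically to a neighbourhood $U$ of $[0,\varepsilon]$ which does not depend on $\lambda$. On $U$ it stays in the half-strip and $x(t)-\log\lambda$ is uniformly bounded. So there is a constant $C$ such that, for $t\in U$,
\[
\Re\,u(\lambda,t)\ge\frac{\lambda}{C}\qquad\text{and}\qquad
|\partial_\lambda u(\lambda,t)|=\Bigl|\exp\Bigl(-\int_0^t\psi'(u(\lambda,z))\,\rd z\Bigr)\Bigr|\le C .
\]
As $\psi''$ is completely monotone, we have $|\psi^{(k)}(z)|\le|\psi^{(k)}(\Re z)|$ for $k\ge2$, and $\lambda|\psi'''(\lambda)|\le2\psi''(\lambda/2)$. After increasing $C$, the holomorphic extensions of $A_2$ and $A_3$ are thus bounded on $U$ by $C\lambda\psi''(\lambda/C)$. This quantity is bounded for $\lambda\le c(1)$, since $\lambda\psi''(\lambda)\le\phi(\lambda)$.

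In case (i), we use this bound for one factor and bound the others by constants. The function $W(\lambda)\lambda^{1-\theta}\psi''(\lambda/C)$ is integrable on $(0,c(1)]$: for $\theta=0$ because $W$ is integrable, and for $\theta=1$ because $W$ is bounded and $\psi''$ is integrable at $0$. In case (ii), the measure $W\lambda^{1-\theta}(y_t-y_\varepsilon)\,\rd\lambda$ has mass at most $1$, by Proposition \ref{prop:density} with $n=2$. In both cases dominated convergence ends the proof.
\end{proof}

\section{Identification of the history}\label{sec:ident}

In this section $n\in\{3,4\}$ and $d=n-2$. When $d=1$, all the recent mechanisms are assumed to be regular. For a bounded measurable function $w$ on $(0,1)$ and $t_1,\dots,t_d>0$, we set
\[
\ch[w](t_1,\dots,t_d)=\int_0^1w(s)\prod_{i=1}^da(s+t_i)\,\rd s .
\]
For two functions of small positive $t_1,\dots,t_d$, we write $\Phi\equiv\Psi$ if $\Phi-\Psi$ extends holomorphically to a neighbourhood of the origin of $\C^d$.

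\subsection{Weights of constant sign}

Suppose that integers $k_j\ge1$ and positive numbers $\tau_j\to0$ are given. We call a real sequence $(x_j)$ \emph{moderate} if $x_j=O\bigl((R^{k_j}k_j!)^d\bigr)$ for some $R$. We call it \emph{dominant} if $x_j/(R^{k_j}k_j!)^d\to+\infty$ for every $R>0$. A moderate sequence is negligible with respect to a dominant one. We set
\begin{gather*}
f_j(s)=(-1)^{k_j}a^{(k_j)}(s+\tau_j),\\
\Lambda_j\Phi=(-\partial_1)^{k_j}\cdots(-\partial_d)^{k_j}\Phi(\tau_j,\dots,\tau_j),
\end{gather*}
so that $\Lambda_j\ch[w]=\int_0^1wf_j^d$. By Cauchy's estimates, $(\Lambda_j\Phi)$ is moderate if $\Phi\equiv0$, and $\sup_{[\eta,1]}|f_j|^d$ is moderate for every $\eta>0$. Both facts remain true if an order $k_j$ is replaced by $k_j-1$.

\begin{lem}\label{lem:sign}
Let $w$ be bounded and measurable on $(0,1)$, and positive on some interval $(0,\eta)$. If $d=1$, assume also that $w(s)\ge s^p$ near $0$ for some $p$. Then one can choose $(k_j,\tau_j)$, with $k_j$ constant if $d=1$, so that $\int_0^1wf_j^d$ is dominant. In particular $\ch[w]\not\equiv0$.
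\end{lem}

\begin{proof}
The integral over $[\eta,1]$ is moderate, so we only need to consider $(0,\eta)$, and we may decrease $\eta$.

Let $d=2$, and set $I_k=\int_0^\eta w\,(a^{(k)})^2\in[0,\infty]$. Suppose that for some $R$ we have $I_k\le(R^kk!)^2$ for all $k\ge1$. Then the series $\sum_{k\ge1}\bigl(a^{(k)}(s)/((2R)^kk!)\bigr)^2$ is integrable against $w$. It is therefore finite at some point $s<1/(2R)$. The Taylor series of $a$ at this point has radius at least $1/(2R)>s$. Since $a$ is real analytic, it coincides with the sum of this series on $(0,s]$. So $a$ is bounded near $0$, which contradicts \eqref{eq:singular}. Hence for each $j$ there is $k_j\ge1$ with $I_{k_j}>(j^{k_j}k_j!)^2$. By Fatou's lemma we can choose $\tau_j<1/j$ such that $\int_0^\eta wf_j^2>(j^{k_j}k_j!)^2$. This sequence is dominant.

Let $d=1$. Take $k_j=k\ge\max(p,1)$ and $\tau_j=1/j$. By Lemma \ref{lem:regular}, if $\eta$ is small and $j$ is large, then $f_j(s)\ge(s+\tau_j)^{-k-2}$ on $(0,\eta)$. Hence $\int_0^\eta wf_j\to+\infty$.
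\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We have seen that (i) implies (ii), which implies (iii) and (iv). Assume now that $\cg_n$ has the same law in the two histories. We may take the same $\varepsilon$ for both. Objects attached to the second history carry a hat, and we write $\omega=\omega_n$. We proceed in five steps.

\medskip\noindent\textit{Step 1: Three identities.}
By Proposition \ref{prop:singular}, the densities used below are continuous, so they agree everywhere in the two models. A binary tree has $d+1$ internal vertices, and the expression of its density is symmetric in their ages. Hence
\[
\Delta(t_1,\dots,t_d,x)=\ch[\omega\,a(\cdot+x)](t_1,\dots,t_d)-\hat\ch[\hat\omega\,\hat a(\cdot+x)](t_1,\dots,t_d),
\]
defined on $(0,\varepsilon)^{d+1}$, extends holomorphically to a neighbourhood of the closed cube. In particular,
\begin{equation}\label{eq:I1}
\ch[\omega\,a(\cdot+x)]\equiv\hat\ch[\hat\omega\,\hat a(\cdot+x)]\qquad\text{for }x\in(0,\varepsilon).
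\end{equation}
Binary forests on the event $E_t$ have $d$ internal vertices, and give
\begin{equation}\label{eq:I2}
\ch[\omega B_t]\equiv\hat\ch[\hat\omega\hat B_t]\qquad\text{for }t\in(\varepsilon,T]\cup\{\infty\}.
\end{equation}
Next consider the trees with a triple merger of age $t_1$ and, if $d=2$, a binary merger of age $t_2$. Both orders of $t_1$ and $t_2$ occur. By \eqref{eq:a3},
\[
a_3(s+t_1)=a'(s+t_1)+q(s+\varepsilon)\,a(s+t_1)+a(s+t_1)\int_{t_1}^\varepsilon a(s+x)\,\rd x .
\]
The contributions of the last term in the two models differ by $\int_{t_1}^\varepsilon\Delta(t_1,\dots,t_d,x)\,\rd x\equiv0$. We obtain
\begin{equation}\label{eq:I3}
\partial_1\ch[\omega]+\ch[\omega\,q(\cdot+\varepsilon)]\equiv\partial_1\hat\ch[\hat\omega]+\hat\ch[\hat\omega\,\hat q(\cdot+\varepsilon)].
\end{equation}

\medskip\noindent\textit{Step 2: We have $\hat a=a$.}
Choose $(k_j,\tau_j)$ by Lemma \ref{lem:sign} with $w=\omega$, and define $\hat f_j$ from $\hat a$ with the same $(k_j,\tau_j)$. There is $\eta_0>0$ such that $f_j^d$ and $\hat f_j^d$ are non-negative on $(0,\eta_0)$ for large $j$. This is obvious for $d=2$, and follows from Lemma \ref{lem:regular} for $d=1$. Set
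\[
N_j=\int_0^1\omega f_j^d\qquad\text{and}\qquad\hat N_j=\int_0^1\hat\omega\hat f_j^d .
\]
The sequence $N_j$ is dominant, while the contribution of any interval $[\eta,1]$ is moderate. So $\int_0^1\omega|f_j|^d\sim N_j$, and for every continuous function $g$ on $[0,1]$,
\begin{equation}\label{eq:dirac}
\int_0^1\omega\,g\,f_j^d=\bigl(g(0)+o(1)\bigr)N_j .
\end{equation}
Apply $\Lambda_j$ to \eqref{eq:I1}. We get $\int_0^1\hat\omega\,\hat a(\cdot+x)\hat f_j^d\sim a(x)N_j$. The function $\hat a(\cdot+x)$ is positive and bounded on $[0,1]$, and $\hat f_j^d\ge0$ on $(0,\eta_0)$. So $\hat N_j$ is dominant too, and \eqref{eq:dirac} also holds with hats. Therefore
\begin{equation}\label{eq:ratio}
a(x)N_j\sim\hat a(x)\hat N_j\qquad\text{for }x\in(0,\varepsilon).
\end{equation}

We now show that $N_j\sim\hat N_j$. Let $e_j(s)=(-1)^{k_j}a^{(k_j-1)}(s+\tau_j)$, so that $e_j'=f_j$. For $0<s<\eta<1$,
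\[
|e_j(s)|^d\le2|e_j(\eta)|^d+2\int_s^\eta|f_j|^d .
\]
Multiply by $\omega(s)$, use \eqref{eq:monotone} and integrate over $(0,\eta)$. Since $\sup_{[\eta,1]}|e_j|^d$ is moderate, we find $\int_0^1\omega|e_j|^d\le(2C_0\eta+o(1))N_j$. As $\eta$ is arbitrary, $\int_0^1\omega|e_j|^d=o(N_j)$. Apply to \eqref{eq:I3} the functional $\Lambda_j$ with one factor $\partial_1$ removed. The left-hand side becomes
\[
N_j+\int_0^1\omega\,q(\cdot+\varepsilon)\,e_jf_j^{d-1},
\]
which is $(1+o(1))N_j$ by H\"older's inequality. In the same way the right-hand side is $(1+o(1))\hat N_j$. The two sides differ by a moderate sequence, so $N_j\sim\hat N_j$. By \eqref{eq:ratio} and analyticity, $\hat a=a$ on $(0,\infty)$. In particular $\hat\ch=\ch$.

\medskip\noindent\textit{Step 3: We have $\hat B_t=B_t$.}
For every $p\ge0$, the vectors $(a(x),a'(x),\dots,a^{(p)}(x))$ with $x\in(0,\varepsilon)$ span $\R^{p+1}$. Indeed, otherwise $a$ would solve a non-trivial linear differential equation with constant coefficients, which contradicts \eqref{eq:singular}. So every polynomial of degree at most $p$ is the Taylor polynomial of order $p$ at $0$ of a finite linear combination of the functions $a(\cdot+x)$, $x\in(0,\varepsilon)$.

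Suppose that $B_t\ne\hat B_t$. Both functions are analytic on $(-\varepsilon,\infty)$, so
\[
B_t(s)-\hat B_t(s)=2\gamma s^p+O(s^{p+1})
\]
for some $p\ge0$ and $\gamma\ne0$. Choose a linear combination $g$ as above such that $g=(B_t+\hat B_t)/2+O(s^{p+1})$, and set
\[
w=\omega\,(B_t-g)-\hat\omega\,(\hat B_t-g).
\]
By \eqref{eq:I1} and \eqref{eq:I2}, we have $\ch[w]\equiv0$. On the other hand, $w(s)\sim\gamma s^p(\omega(s)+\hat\omega(s))$ as $s\to0+$. So Lemma \ref{lem:sign} applies to $w/\gamma$, and we have reached a contradiction.

\medskip\noindent\textit{Step 4: Identification of the recent mechanism.}
By Step 2 and \eqref{eq:a3}, $\hat q=q+\delta$ for a constant $\delta$. Exchanging the histories if necessary, we assume $\delta\ge0$. By \eqref{eq:a3} again, $\hat\psi(\hat c(s))=K\re^{-\delta s}\psi(c(s))$ for some $K>0$. A constant change of unit multiplies $\hat c$ by a constant and does not affect $\hat q$, $\hat B_t$ or $\hat\omega$. We may thus assume $K=1$, that is $\hat c'(s)=\re^{-\delta s}c'(s)$. Integrating, we get for some constant $\ell$
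\[
\rho(s):=\frac{\re^{\delta s}\hat c(s)}{c(s)}=1+\frac{\re^{\delta s}}{c(s)}\Bigl(\ell-\delta\int_s^1\re^{-\delta x}c(x)\,\rd x\Bigr).
\]
As $s\to0+$, the last integral tends to infinity because $xc(x)$ is bounded below. It is $o(c(s))$ because it is at most $\eta c(s)+c(\eta)$ for $s<\eta<1$. In particular $\rho(s)\to1$.

By \eqref{eq:m} and Step 3 with $t=\infty$, we have $\hat m(s)=M\re^{-\delta s}m(s)$ for some $M>0$. Since $\hat r=\rho r$, definition \eqref{eq:omega} gives
\[
\frac{\hat\omega(s)}{\omega(s)}=M\,\re^{-(1-\theta)\delta s}\rho(s)^{n-1-\theta},\qquad\text{where }n-1-\theta\ge1 .
\]
We look at this ratio near $0$. If $M\ne1$, it tends to $M$. If $M=1$ and $\delta>0$, it is at most $\rho(s)\le1-1/c(s)$. If $M=1$, $\delta=0$ and $\ell\ne0$, it equals $(1+\ell/c(s))^{n-1-\theta}$. In each of these cases, $\omega-\hat\omega$ has a constant sign near $0$, and its absolute value is at least a positive multiple of $\omega/c$. Lemma \ref{lem:sign} then gives $\ch[(\omega-\hat\omega)\,a(\cdot+x)]\not\equiv0$, which contradicts \eqref{eq:I1}.

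Hence $\delta=\ell=0$ and $\hat c=c$. By \eqref{eq:flow}, $\hat\psi=\psi$ on $(c(1),\infty)$, and thus everywhere by analyticity. In the original units this reads $\hat\psi(K\lambda)=K\psi(\lambda)$.

\medskip\noindent\textit{Step 5: Identification of the earlier history.}
We keep the normalisation $\hat\psi=\psi$. Let $t\in(\varepsilon,T]\cup\{\infty\}$. By Step 3 and \eqref{eq:omega}, $\hat u_{\varepsilon,t}''/\hat u_{\varepsilon,t}'=u_{\varepsilon,t}''/u_{\varepsilon,t}'$ near $c(\varepsilon)$, and thus on $(0,\infty)$. Both Bernstein functions vanish at $0$, so $\hat u_{\varepsilon,t}=K(t)u_{\varepsilon,t}$ for some $K(t)>0$. Setting $K(t)=1$ for $t\le\varepsilon$, we have $\hat u_t=K(t)u_t$ for all $t$. By the composition rule,
\[
\hat u_{t,t'}(K(t)\lambda)=K(t')\,u_{t,t'}(\lambda)
\]
for $\lambda$ in the range of $u_t$, and thus for all $\lambda$ by analyticity. For $(t,t')=(T,\infty)$ this reads $1-\hat L(K(T)\lambda)=K(\infty)(1-L(\lambda))$. Letting $\lambda\to\infty$ gives $K(\infty)=1$, so $K(T)\hat X$ is distributed as $X$. We have proved \eqref{eq:equiv}. \qed

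\begin{rem}
Assumption (H) cannot simply be removed. If all the reproduction takes place at one fixed instant, the law of $\cg_n$ is described by finitely many numbers, whereas the history involves an arbitrary Bernstein function.
\end{rem}

\section{The stationary case}\label{sec:stationary}

In this section $\psi$ satisfies the Grey condition and \eqref{eq:stat}. We set $h=q-\alpha=\phi(c)$, so that $a=-h'$ and $h(\infty)=0$. By \eqref{eq:ubar} and \eqref{eq:a3}, the function $\bu(c(s))$ has logarithmic derivative $h(s)$, and it tends to $1$ at infinity. Thus $F=\bu\circ c$. This is the distribution function of the age of the most recent common ancestor of the whole population, see \cite{CD} or Section 4.2 of \cite{ADH}.

\subsection{Proof of Theorem \ref{thm:stat}}

We use the history of Section \ref{sec:levy}, with $\theta=1$. It satisfies (H) for every $\varepsilon<T$. The function $W$ is the Laplace transform of $Z_0$ under the size-biased law, that is $W=\bu$. As $\psi$ is sub-critical, $c$ maps $(0,\infty)$ onto itself. We may therefore substitute $\lambda=c(s)$ in the whole of \eqref{eq:density}. Using \eqref{eq:subst} and $\omega_n=Fr^{n-2}/(n-2)!$, we get the announced density on trees whose ages are smaller than $\varepsilon$. Since $\varepsilon$ and $T$ are arbitrary and the sample a.s. has a common ancestor, this proves (i). Part (ii) follows from Theorem \ref{thm:main}. \qed

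\medskip

The tree need not be observed directly. Let neutral mutations occur at rate $1$ along its branches, each at a new site. Every mutation splits $[n]$ into two non-empty parts. For such a split $\sigma$, let $Y_\sigma$ be the number of sites which induce it. The ancestral allele is not assumed to be known.

\begin{cor}
For $n=4$, the joint law of the seven integers $Y_\sigma$ determines $\psi$ up to a change of unit. Among regular mechanisms, so does the joint law of the three integers $Y_\sigma$ for $n=3$.
\end{cor}

\begin{proof}
Let $\ell_\sigma$ be the total length of the branches which induce $\sigma$. Given the tree, the $Y_\sigma$ are independent Poisson variables with means $\ell_\sigma$. Their joint generating function gives the Laplace transform of $(\ell_\sigma)$ on a cube, and hence the law of $(\ell_\sigma)$. The sum of $\ell_\sigma$ over the splits which separate $i$ from $j$ is twice the coalescence time of $i$ and $j$. These times determine $\cg_n$, and Theorem \ref{thm:stat} applies.
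\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

We construct mechanisms which have the same function $h$ but different values of $\alpha$. Let $\Theta(\lambda)=\re^{-\alpha c^{-1}(\lambda)}$. It increases from $0$ to $1$, and $\Theta'=\alpha\Theta/\psi=\bu/\kappa$ is completely monotone. So $\Theta$ is a Bernstein function. For $\delta\ge0$, set
\[
V(\lambda)=\int_0^\lambda\Theta(x)^{\delta/\alpha}\,\rd x .
\]
This is an increasing bijection of $[0,\infty)$, with $V(\lambda)\sim\lambda$ at infinity. Its inverse $I$ solves $I'=G\circ I$, where $G=\Theta^{-\delta/\alpha}$ is completely monotone. If $(-1)^{j-1}I^{(j)}\ge0$ for $1\le j\le k$, then Fa\`a di Bruno's formula gives $(-1)^kI^{(k+1)}\ge0$. Hence $I$ is a Bernstein function, and so is $\phi\circ I$. It follows that
\[
\psi_\delta(\lambda)=(\alpha+\delta)\lambda+\int_0^\lambda\phi(I(x))\,\rd x
\]
is of the form \eqref{eq:psi}, with $\psi_\delta'(0)=\alpha+\delta$. Moreover
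\begin{equation}\label{eq:twin}
\psi_\delta\circ V=\Theta^{\delta/\alpha}\,\psi=V'\psi,
\end{equation}
since both sides vanish at $0$ and have derivative $\Theta^{\delta/\alpha}(\psi'+\delta)$. In particular $\psi_\delta(\lambda)\sim\psi(I(\lambda))$ at infinity, so $\psi_\delta$ is regular if $\psi$ is.

By \eqref{eq:twin}, $\int_{V(c(t))}^\infty\rd\lambda/\psi_\delta(\lambda)=t$. Thus $\psi_\delta$ satisfies the Grey condition, and with obvious notations $c_\delta=V\circ c$ and $h_\delta=\phi\circ I\circ c_\delta=h$. For a mechanism with $\alpha>0$, the second condition in \eqref{eq:stat} is equivalent to $\int_1^\infty h<\infty$. Indeed $\int_1^\infty h=\int_0^{c(1)}\phi/\psi$, and $\lambda\phi/2\le\psi-\alpha\lambda\le\lambda\phi$ since $\phi$ is concave and increasing. So $\psi_\delta$ satisfies \eqref{eq:stat}.

The functions $F$ and $a$ depend only on $h$. By Theorem \ref{thm:stat}, the coalescence time of two individuals has density $t\mapsto\int_0^\infty F(s)a(s+t)\,\rd s$. This proves (i). There are three labelled binary shapes with three leaves, so the same theorem gives
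\begin{equation}\label{eq:binary}
\bP(\cg_3\text{ is binary})=\frac32\int_0^\infty F(s)\,r_\delta(s)\,h(s)^2\,\rd s .
\end{equation}
By \eqref{eq:flow} and \eqref{eq:a3},
\[
r_\delta(s)=\int_s^\infty\exp\Bigl(-\int_s^x\bigl(\alpha+\delta+h(z)\bigr)\,\rd z\Bigr)\rd x ,
\]
which decreases strictly to $0$ as $\delta\to\infty$. Part (ii) follows by dominated convergence. \qed

\begin{rem}
For $\psi(\lambda)=\lambda+\lambda^2$ we have $F(s)=(1-\re^{-s})^2$, $r(s)=1-\re^{-s}$ and $h(s)=2/(\re^s-1)$. The right-hand side of \eqref{eq:binary} then equals $1$ at $\delta=0$, as it should. So pairwise coalescence times do not distinguish this binary model from stationary populations in which three lineages merge all at once with probability arbitrarily close to $1$.
\end{rem}

\end{document}
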